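\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\hk}{\mathrm{hk}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}

\title[A topological recursion for arbitrary base curves]{A topological recursion for Hurwitz numbers of arbitrary base curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

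\begin{abstract}
Simple, monotone and strictly monotone Hurwitz numbers of the sphere are computed by the Chekhov--Eynard--Orantin (CEO) topological recursion. Liu, Mulase and Sorkin asked whether the same is true over a base curve of positive genus. Quantum curves for these numbers are known, but their semiclassical limits do not lead back to them. In one case Hahn, van Ittersum and Leid found that the limit solves a different enumerative problem. We answer the question for every base genus. The CEO recursion in its usual form does not apply. However, the semiclassical limit has an explicit deformation, with an explicit rational bidifferential, on which a variant of it holds: the residues are those of the CEO recursion, except that all variables are translated together with the integration variable. The Hurwitz numbers are the constant terms of the resulting expansions in the deformation parameters. Over the sphere the variant agrees with the CEO recursion. The same recursion computes the relative stationary Gromov--Witten invariants of all target curves. We also prove a closed formula for the differentials, derive a second recursion for coverings with two arbitrary ramification profiles, and explain the observation of Hahn, van Ittersum and Leid.
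\end{abstract}

\maketitle

\section{Introduction}

Hurwitz numbers count branched coverings of a fixed compact Riemann surface, called the base curve. In the most studied situation one point of the base carries an arbitrary ramification profile $\mu$ and all other branch points are simple. Imposing order conditions on the corresponding transpositions gives the \emph{monotone} and \emph{strictly monotone} Hurwitz numbers. The \emph{triply mixed} Hurwitz numbers, defined for arbitrary base curves in \cite{HIL19}, contain all three kinds.

Over the sphere, these numbers are determined by a spectral curve through the Chekhov--Eynard--Orantin (CEO) topological recursion \cite{EO07}. The spectral curve is read off from the coverings of genus $0$. A base curve of genus $h\ge1$ has no such coverings, and it has not been clear what should replace the spectral curve or the recursion. In this paper we provide both, for every $h$.

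\subsection{Previous results}
We first describe the work that leads to this problem.

\subsubsection*{The sphere}
The CEO recursion for simple Hurwitz numbers was conjectured in \cite{BM08} and proved in \cite{EMS11}. The monotone case is due to \cite{DDM17}. General weights $G$ were treated in \cite{ACEH20,BDKS24}; for one arbitrary profile the spectral curve is $X=y/G(y)$. The stationary Gromov--Witten invariants of $\mathbb{P}^1$ also satisfy the recursion \cite{NS14,DOSS14}.

\subsubsection*{Base curves of positive genus}
Okounkov and Pandharipande \cite{OP06} expressed the stationary Gromov--Witten invariants of every curve as sums over partitions. They evaluated the generating functions for $h=0,1$ and left the case $h\ge2$ open. Liu, Mulase and Sorkin \cite{LMS13} asked whether the CEO recursion and the quantum curve extend to the simple Hurwitz numbers of an arbitrary base. They found a quantum curve, with semiclassical limit $X=y^{1-2h}e^{-y}$, and a cut-and-join equation. As they point out, this equation does not determine the numbers, since it says nothing about coverings without simple branch points. Hahn, van Ittersum and Leid \cite{HIL19} found the quantum curves in the monotone and strictly monotone cases. They ran the CEO recursion on the strictly monotone curve for $h=1$ and obtained the monotone numbers for $h=0$, an outcome which they call mysterious.

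\subsubsection*{Closed formulas and hook products}
We use the method of Bychkov, Dunin-Barkowski, Kazarian and Shadrin \cite{BDKS22,BDKS24}, who write the differentials for $h=0$ as sums over graphs and deduce the loop equations of \cite{BEO15,BS17} from these sums. Such sums are instances of the $x$--$y$ swap formula \cite{BCGLS21,Hoc22,ABDKS22,ABDKS24}. For $h=1$, our deformation of the product of hook lengths is that of Nekrasov and Okounkov \cite{NO06}. Our contour integrals are of the kind introduced in \cite{MNS00}.

\subsection{Results of this paper}
The literal answer to the question of \cite{LMS13} is negative (Proposition~\ref{prop:nogo}). We show that it becomes positive after deforming the curve and making one change in the recursion.

\subsubsection*{A topological recursion for arbitrary base curves}
Let $G(y)=e^{ty}(1+\gamma y)/(1-\beta y)$ be the triply mixed weight. We consider
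\begin{equation}\label{eq:introcurve}
X=\frac{y\,e^{-\delta y^2}}{(y^{2h}+\epsilon)\,G(y)},\qquad
B=d_1d_2\log\frac{y_1-y_2}{(y_1-y_2)^{2h}+\epsilon}.
\end{equation}
For $h\ge1$ the bidifferential $B$ has poles on $2h$ translates of the diagonal. The higher differentials inherit these poles, so they cannot be recovered one variable at a time from residues at the ramification points. The additional poles are not met, however, if all variables are translated simultaneously. This leads to a closed recursion on $2g-2+n$ with residues only at the ramification points, which we call the \emph{translated topological recursion}.

Our main result is Theorem~\ref{thm:main}. It implies that the differentials produced from \eqref{eq:introcurve} expand in $X$ with coefficients that are polynomials in $\epsilon$ and $\delta$, and that the constant terms are the triply mixed Hurwitz numbers of a base of genus $h$ (Corollary~\ref{cor:hurwitz}). Here $g$ is the genus of the covering curve and $n$ is the length of $\mu$, as for the sphere. The only initial data are \eqref{eq:introcurve}; in particular, coverings without simple branch points are included. Another choice of $G$ gives the relative stationary Gromov--Witten invariants of the base (Corollary~\ref{cor:gw}).

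\subsubsection*{A closed formula}
Theorem~\ref{thm:closed} expresses each differential as a finite sum over graphs. It holds for every Schur function series weighted by a function of the contents and by the reciprocal of an odd function of the hook lengths with a simple zero at the origin.

\subsubsection*{Two arbitrary ramification profiles}
Theorem~\ref{thm:double} gives a second recursion, in which the parameter $t$ is moved instead of the variables. It allows a second arbitrary profile and arbitrary meromorphic weights, and it does not need the parameter $\delta$.

\subsubsection*{Quantum curves}
The symbols of the quantum curves of \cite{LMS13,HIL19} are reducible, and \eqref{eq:introcurve} deforms the union of their two components. The Hurwitz numbers are expanded along the component which is usually discarded. This explains the recursion found in \cite{HIL19}.

\subsubsection*{Structure of the paper}
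Section~\ref{sec:pre} contains the preliminaries. We state the recursion in Section~\ref{sec:rec}, derive the closed formula in Section~\ref{sec:closed} and prove the recursion in Section~\ref{sec:loop}. Two profiles are treated in Section~\ref{sec:double} and quantum curves in Section~\ref{sec:quantum}. Appendix~\ref{sec:examples} contains examples.

\section{Preliminaries}\label{sec:pre}

We put $\varsigma(y)=e^{y/2}-e^{-y/2}$ and $\cS(y)=\varsigma(y)/y$. The content and the hook length of a box of a partition are $c(\square)$ and $\hk(\square)$. Schur functions $s_\lambda(p)$ are written in the power sums $p_1,p_2,\dots$. The symbol $\oint$ includes a factor $1/2\pi i$ for each variable.

\subsection{Hurwitz numbers}

\begin{definition}[\cite{HIL19}]
Let $\mu\in\Z_{>0}^n$ have sum $d$, and let $k+l+m=2g-2+n-d(2h-1)$. Consider the factorisations
\[
\rho\,\tau_1\cdots\tau_{k+l+m}=[\xi_1,\xi_1']\cdots[\xi_h,\xi_h']
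\]
in $S_d$ such that
\begin{enumerate}
\item the cycles of $\rho$ are labelled and have lengths $\mu_1,\dots,\mu_n$;
\item the $\tau_i$ are transpositions, and their larger entries increase weakly for $k<i\le k+l$ and strictly for $k+l<i\le k+l+m$;
\item $\rho$, the $\tau_i$, the $\xi_j$ and the $\xi_j'$ generate a transitive subgroup.
\end{enumerate}
Their number divided by $d!$ is the \emph{triply mixed Hurwitz number} $H^h_{g;k,l,m}(\mu)$. We put
\[
H^h_g(\mu)=\sum_{k,l,m}H^h_{g;k,l,m}(\mu)\frac{t^k}{k!}\beta^l\gamma^m .
\]
\end{definition}

The character formula \cite[Proposition 4.1]{HIL19} and the exponential formula give
\begin{equation}\label{eq:char}
\exp\Bigg(\sum_{g,n}\frac{\hbar^{2g-2+n}}{n!}\sum_{\mu\in\Z_{>0}^n}H^h_g(\mu)p_{\mu_1}\cdots p_{\mu_n}\Bigg)
=\sum_\lambda s_\lambda(p)\prod_{\square\in\lambda}\big(\hbar\,\hk(\square)\big)^{2h-1}G\big(\hbar c(\square)\big),
\end{equation}
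where $G(y)=e^{ty}(1+\gamma y)/(1-\beta y)$.

\subsection{Ribbons}
For $k>0$ let $J_k=k\,\partial/\partial p_k$ and $J_{-k}=p_k$, and let $J_0=0$. Then $[J_k,J_l]=k\delta_{k+l,0}$. For $k\ne0$ we put $L_k=\frac12\sum_{i+j=k}J_iJ_j$.

We encode a partition $\lambda$ by the numbers $l_j=\lambda_j+N-j$, $1\le j\le N$, with $N$ sufficiently large. For $k\ne0$, a \emph{$k$-move} $\lambda\to\lambda'$ replaces one $l_j$ by $l_j+k$, provided that the numbers remain distinct and non-negative. Its \emph{sign} is the sign of the permutation that reorders them, and its \emph{centre} is $l_j-N+\frac{k+1}2$. The move adds or removes a ribbon of $|k|$ boxes, and the centre is their mean content. The Murnaghan--Nakayama rule \cite{Mac95} states that
\begin{equation}\label{eq:MN}
[s_\lambda]\,J_kF=\sum_{k\text{-moves }\lambda\to\lambda'}\mathrm{sign}\cdot[s_{\lambda'}]\,F .
\end{equation}
The cut-and-join operator $\mathcal F$ multiplies $s_\lambda$ by the sum of the contents of $\lambda$, and $[J_k,\mathcal F]=kL_k$. Hence \eqref{eq:MN} holds for $L_k$ in place of $J_k$ if each move is also weighted by its centre.

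\subsection{Topological recursion}
A \emph{spectral curve} consists of a connected Riemann surface, a possibly multivalued function $x$ with $dx$ meromorphic, a function $y$, and a symmetric meromorphic bidifferential $B$ with a double pole of biresidue $1$ on the diagonal. Let $a$ be a simple zero of $dx$ at which $y$ is holomorphic and $dy\ne0$. Let $\sigma_a$ be the local involution preserving $x$. Given symmetric differentials $\omega_{g,n}$ with $\omega_{0,1}=y\,dx$ and $\omega_{0,2}=B$, we put, for $I=\{2,\dots,n\}$,
\begin{equation}\label{eq:R}
\cR^a_{g,n}(z;z_I)=\frac{\omega_{g-1,n+1}(z,\sigma_az,z_I)+\sum'\omega_{g_1,|I_1|+1}(z,z_{I_1})\,\omega_{g_2,|I_2|+1}(\sigma_az,z_{I_2})}{\big(y(z)-y(\sigma_az)\big)\,dx(z)} .
\end{equation}
The sum runs over $g_1+g_2=g$ and $I_1\sqcup I_2=I$, and omits the terms containing $\omega_{0,1}$. If $dx$ has finitely many zeros, all of this kind, the \emph{CEO recursion} is
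\begin{equation}\label{eq:CEO}
\omega_{g,n}(z_1,z_I)=\sum_a\Res_{z=a}\Big(\int_a^zB(z_1,\cdot)\Big)\cR^a_{g,n}(z;z_I),\qquad 2g-2+n>0 .
\end{equation}
Its output has two standard properties \cite{BS17}. The form $\omega_{g,n}+\sigma_a^*\omega_{g,n}$ is holomorphic at $a$ (the \emph{linear loop equation}), and \eqref{eq:CEO} remains true with $\omega_{g,n}(z,z_I)$ in place of $\cR^a_{g,n}$ (the \emph{projection property}).

Let $X$ be a local coordinate at some point of the curve. We say that the $\omega_{g,n}$ \emph{compute} numbers $H_g(\mu)$ if, near this point,
\begin{equation}\label{eq:compute}
\omega_{g,n}=\sum_{\mu\in\Z_{>0}^n}H_g(\mu)\prod_{i=1}^nd\big(X_i^{\mu_i}\big)+\delta_{g,0}\delta_{n,2}\frac{dX_1\,dX_2}{(X_1-X_2)^2}.
\end{equation}

\section{A topological recursion for arbitrary base curves}\label{sec:rec}

We begin with the reason why the problem has to be modified.

\begin{proposition}\label{prop:nogo}
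Let $h\ge1$. There is no spectral curve on which the CEO recursion computes the numbers $H^h_g(\mu)$ in one of the coordinates $X=e^x$, $X=x$ or $X=1/x$.
\end{proposition}

\begin{proof}
For $g=h$ and $n=1$ the number of transpositions is $(1-d)(2h-1)$, so only the identity covering contributes. Hence we would have $\omega_{h,1}=dX$. By analytic continuation, $\omega_{h,1}$ is invariant under every $\sigma_a$. The linear loop equation makes it holomorphic at every $a$, and the projection property gives $\omega_{h,1}=0$, a contradiction.
\end{proof}

\subsection{Weights on hooks and contents}
We place \eqref{eq:char} on the boundary of a larger family of series.

\begin{definition}
A \emph{weight system} consists of an odd meromorphic function $\theta$ on $\C$ with a simple zero at $0$, a meromorphic function $G_0$ on $\C$ with $G_0(0)\ne0,\infty$, and a polynomial $P$. We put $G=G_0e^P$ and $\widehat G=G_0\exp\big(\cS(\hbar\partial_y)P\big)$, and define
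\begin{equation}\label{eq:Z}
Z=\sum_\lambda s_\lambda(p)\prod_{\square\in\lambda}\frac{\widehat G(\hbar c(\square))}{\theta(\hbar\,\hk(\square))},\qquad
H_g(\mu)=[\hbar^{2g-2+n}]\frac{\partial^n\log Z}{\partial p_{\mu_1}\cdots\partial p_{\mu_n}}\bigg|_{p=0}.
\end{equation}
The spectral curve of the weight system is the $y$-plane with
\begin{equation}\label{eq:curve}
X=\frac{\theta(y)}{G(y)},\qquad x=\log X,\qquad B=b(y_1-y_2)\,dy_1dy_2,\qquad b=-(\log\theta)''.
\end{equation}
Expansions are taken at $y=0$ in the coordinate $X$. The weight system is \emph{admissible} if $\theta$ and $G_0$ are rational, $\deg P\ge2$, the zeros and poles of $\theta/G_0$ in $\C$ are simple, and the zeros of $x'$ are simple.
\end{definition}

\subsection{The translated recursion}
We write $\omega_{g,n}=w_{g,n}\,dy_1\cdots dy_n$ and $\cR^a_{g,n}=r^a_{g,n}\,dy_1\cdots dy_n$.

\begin{definition}
The \emph{translated topological recursion} on the curve \eqref{eq:curve} is
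\begin{equation}\label{eq:rec}
w_{g,n}(y_1,\dots,y_n)=\sum_{i=1}^n\ \sum_{x'(a)=0}\Res_{z=a}\frac{dz}{y_i-z}\;r^a_{g,n}\Big(z;\,(y_j+z-y_i)_{j\ne i}\Big)
\end{equation}
for $2g-2+n>0$, with initial data $\omega_{0,1}=y\,dx$ and $\omega_{0,2}=B$.
\end{definition}

The following is our main theorem. We prove it in Section~\ref{sub:proof}.

\begin{theorem}\label{thm:main}
For every admissible weight system, the translated topological recursion produces symmetric rational differentials, and these compute the numbers $H_g(\mu)$ of \eqref{eq:Z}.
\end{theorem}

\begin{corollary}\label{cor:hurwitz}
Fix $h\ge0$ and $t,\beta,\gamma\in\C$, and run the translated topological recursion on \eqref{eq:introcurve} with generic $\epsilon$ and $\delta$. Then the coefficient $H_g(\mu)$ in the expansion \eqref{eq:compute} is a polynomial in $\epsilon$ and $\delta$, and its constant term is $H^h_g(\mu)$.
\end{corollary}

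\begin{proof}
Take $\theta=y/(y^{2h}+\epsilon)$, $G_0=(1+\gamma y)/(1-\beta y)$ and $P=ty+\delta y^2$. The zeros and poles of $\theta/G_0$ are simple for all but finitely many $\epsilon$. The equation $x'=0$ has the form $f(y)=2\delta$ with $f$ rational, non-constant and independent of $\delta$, so its roots are simple for all but finitely many $\delta$. Thus the weight system is admissible. The coefficients of $Z$ in $p$ and $\hbar$ are polynomials in $\epsilon$ and $\delta$, and $Z$ equals \eqref{eq:char} at $\epsilon=\delta=0$.
\end{proof}

Let $C$ be a curve of genus $h$. We write $\langle\prod_i\tau_{k_i}(\mathrm{pt}),\mu\rangle^C_g$ for its connected stationary Gromov--Witten invariants relative to one point with profile $\mu$, normalised as in \cite{OP06}.

\begin{corollary}\label{cor:gw}
Let $\theta=y/(y^{2h}+\epsilon)$, $G_0=1$ and $P=\sum_{k=1}^Kt_ky^k/k!$, with $K\ge2$ and generic parameters. The numbers computed by the translated topological recursion are polynomials in the parameters, and
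\[
H_g(\mu)\big|_{\epsilon=0}=|\Aut\mu|\,\Big\langle\exp\Big(\sum_kt_k\tau_k(\mathrm{pt})\Big),\mu\Big\rangle^C_g .
\]
\end{corollary}

\begin{proof}
Admissibility and polynomiality follow as before. By \cite[Theorem 1]{OP06}, the disconnected invariant with insertions $\tau_{k_i}(\mathrm{pt})$ is the coefficient of $p_{\mu_1}\cdots p_{\mu_n}$ in
\[
\sum_\lambda s_\lambda(p)\prod_{\square\in\lambda}\hk(\square)^{2h-1}\prod_i\frac{\mathbf p_{k_i+1}(\lambda)}{(k_i+1)!}.
\]
Here $\mathbf p_k(\lambda)-\mathbf p_k(\emptyset)=\sum_j\big((\lambda_j-j+\frac12)^k-(\frac12-j)^k\big)$, and the constants $\mathbf p_k(\emptyset)$ account for the components of degree $0$. Summing along the rows of $\lambda$ gives
\[
\sum_{\square\in\lambda}\big(\cS(\hbar\partial_y)P\big)\big(\hbar c(\square)\big)=\sum_kt_k\hbar^k\,\frac{\mathbf p_{k+1}(\lambda)-\mathbf p_{k+1}(\emptyset)}{(k+1)!}.
\]
The powers of $\hbar$ agree by the dimension constraint $\sum k_i=2g-2+n-d(2h-1)$.
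\end{proof}

Every central character of the symmetric groups is a polynomial in the $\mathbf p_k$ \cite{OP06}. The recursion therefore also determines the Hurwitz numbers of $C$ with any number of prescribed profiles.

\begin{remark}
For $\theta(y)=y$, the CEO recursion on \eqref{eq:curve} computes the numbers $H_g(\mu)$ by \cite{BDKS24}, so the two recursions have the same output. For $h\ge1$, the deformed numbers of Corollary~\ref{cor:hurwitz} are not computed by the CEO recursion on any spectral curve, as we show in Appendix~\ref{sec:examples}.
\end{remark}

\section{A closed formula}\label{sec:closed}

In this section the weight system is arbitrary. We put $x_0=\log(\theta/G_0)$, so that $x=x_0-P$.

\begin{definition}\label{def:A}
For an even or odd meromorphic function $f$, let
\begin{align*}
\Delta^f(y;u,v)&=\frac{f\big(y+\frac\hbar2(u-v)\big)\,f\big(y-\frac\hbar2(u-v)\big)}{f\big(y+\frac\hbar2(u+v)\big)\,f\big(y-\frac\hbar2(u+v)\big)}\\
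&=\exp\Big(-\hbar^2uv\,\cS(u\hbar\partial_y)\cS(v\hbar\partial_y)\,\partial_y^2\log f\Big),
\end{align*}
and write $\Delta^f_{ij}=\Delta^f(y_i-y_j;u_i,u_j)=\Delta^f_{ji}$. Further let
\[
V(y;u)=\frac{\theta'(0)}{\theta(u\hbar)}\exp\bigg(u\Big(1-\frac{\cS(u\hbar\partial_y)}{\cS(\hbar\partial_y)}\Big)x_0+u\big(\cS(u\hbar\partial_y)-1\big)P\bigg).
\]
We define differentials $A_{g,n}(y;u)$ by
\begin{equation}\label{eq:A}
\sum_{g\ge0}\hbar^{2g-2+n}A_{g,n}=\prod_{i=1}^nV(y_i;u_i)\,dy_i\ \sum_\Gamma\prod_{\{i,j\}\in\Gamma}\big(\Delta^\theta_{ij}-1\big),
\end{equation}
where $\Gamma$ runs over the connected simple graphs on $\{1,\dots,n\}$.
\end{definition}

We have $A_{0,1}=dy/u$ and $A_{0,2}=B$. For $(g,n)\ne(0,1)$, the coefficient of $dy_1\cdots dy_n$ in $A_{g,n}$ is a polynomial in the $u_i$, in the derivatives of order at least $2$ of $x_0$ and $P$ at the $y_i$, and in $b$ and its derivatives at the $y_i-y_j$. For a differential $A$ which is polynomial in $u$, we put
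\[
\cL A=\sum_{m_1,\dots,m_n\ge0}\ \prod_{i=1}^n\Big(d_i\frac1{dx_i}\Big)^{m_i}[u_1^{m_1}\cdots u_n^{m_n}]\,A .
\]

\begin{theorem}\label{thm:closed}
The differentials $\omega_{0,1}=y\,dx$ and $\omega_{g,n}=\cL A_{g,n}$, $(g,n)\ne(0,1)$, compute the numbers $H_g(\mu)$. In particular, for $2g-2+n>0$ they have no poles along $y_i=0$ or $y_i=y_j$.
\end{theorem}

For $\theta=y$ and $\theta=\varsigma$, formulas of this shape are known \cite{BDKS22}, \cite[Section 3]{ABDKS24}. In those cases the product of the $\Delta^\theta_{ij}$ is given by a Cauchy determinant. Our proof does not need a determinant.

\subsection{An integral formula}
For $k>0$ we put
\[
\Pi_k[F](y)=\prod_{s=1}^kF\Big(y+\hbar\big(s-\tfrac{k+1}2\big)\Big),\qquad \Pi_{-k}[F]=\frac1{\Pi_k[F]}.
\]
Since $\log\Pi_k[F]=k\frac{\cS(k\hbar\partial_y)}{\cS(\hbar\partial_y)}\log F$, we have
\begin{equation}\label{eq:string}
X^{-k}V(y;k)=\frac{\theta'(0)}{\theta(k\hbar)}\,\Pi_k\big[\widehat G/\theta\big](y)\qquad(k\in\Z\setminus\{0\}).
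\end{equation}

Let $f$ be even or odd, and abbreviate $[l]=f(\hbar l)$. For a partition $\lambda$ and $k\ne0$, define
\[
E_{\lambda,k}(y)=\prod_{j=1}^N\frac{[l+k-l_j]}{[l-l_j]}\prod_{s=1}^k\frac1{[l+s]},\qquad y=\hbar\Big(l-N+\frac{k+1}2\Big).
\]
For $k<0$ the last product means $\prod_{s=k+1}^0[l+s]$.

\begin{lemma}\label{lem:chain}
\begin{enumerate}
\item Suppose that $\lambda$ is obtained from $\emptyset$ by a chain of moves of lengths $k_1,\dots,k_m$ with centres $y_1/\hbar,\dots,y_m/\hbar$. Then
\[
E_{\lambda,k}(y)=\Pi_k[1/f](y)\prod_{j=1}^m\Delta^f(y-y_j;k,k_j).
\]
\item If $l_j\mapsto l_j+k$ is a move $\lambda\to\lambda'$, then
\[
\frac{[l-l_j]}{[k]}E_{\lambda,k}\bigg|_{l=l_j}=\pm\frac{\prod_{\square\in\lambda}[\hk(\square)]}{\prod_{\square\in\lambda'}[\hk(\square)]}.
\]
The sign is $+$ if $f$ is even, and is the sign of the move if $f$ is odd. If $l_j\mapsto l_j+k$ is not a move and $f(0)=0$, the left-hand side vanishes.
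\end{enumerate}
\end{lemma}

\begin{proof}
For $\lambda=\emptyset$ the $l_j$ are $0,\dots,N-1$, and the product telescopes to $\Pi_k[1/f]$. A move $l'\mapsto l'+k'$ with centre $y'/\hbar$ multiplies $E_{\lambda,k}$ by
\[
\frac{[l-l'+k-k']\,[l-l']}{[l-l'-k']\,[l-l'+k]}=\Delta^f(y-y';k,k').
\]
This proves (1).

The hook lengths in row $j$ are the elements of $\{1,\dots,l_j\}\setminus\{l_j-l_i:i>j\}$ \cite[I.1, Example 1]{Mac95}. Hence
\[
\prod_{\square\in\lambda}\frac1{[\hk(\square)]}=\frac{\prod_{i<j}[l_i-l_j]}{\prod_j[1][2]\cdots[l_j]}.
\]
The right-hand side is symmetric in the $l_j$ if $f$ is even and antisymmetric if $f$ is odd. Replacing $l_j$ by $l_j+k$ multiplies it by the left-hand side of (2). If $l_j+k$ is negative or equal to another $l_i$, then this factor contains $[0]$ in its numerator.
\end{proof}

For operators $O_1,\dots,O_n$ we write $\langle O_1\cdots O_n\rangle=(O_1\cdots O_nZ)|_{p=0}$. The cumulants $\langle O_1,\dots,O_n\rangle^\circ$ are defined by the usual relation: $\langle O_1\cdots O_n\rangle$ is the sum over set partitions of the products of the cumulants of the blocks, each block being taken in its induced order. Until the end of this section, $\oint$ is taken over $|X_i|=\varrho_i$, with $0<\varrho_1<\dots<\varrho_n$ small.

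\begin{proposition}\label{prop:integral}
For non-zero integers $k_1,\dots,k_n$,
\[
\langle J_{k_1},\dots,J_{k_n}\rangle^\circ=\sum_{g\ge0}\hbar^{2g-2+n}\oint\prod_iX_i^{-k_i}\,A_{g,n}(y;k).
\]
Replacing $J_{k_1}$ by $\hbar L_{k_1}$ multiplies the integrand by $y_1$.
\end{proposition}

\begin{proof}
Let $\hbar\ne0$ be small compared with the radii and their differences. We claim that, with $u=k$,
\begin{equation}\label{eq:disc}
\langle J_{k_1}\cdots J_{k_n}\rangle=\oint\prod_i\frac{\theta'(0)}{\theta(k_i\hbar)}\Pi_{k_i}\big[\widehat G/\theta\big](y_i)\,dy_i\prod_{i<j}\Delta^\theta_{ij}.
\end{equation}
We integrate in the order $y_1,y_2,\dots$. Suppose that the first $i-1$ integrations have produced a sum over chains of moves from $\emptyset$, with $y_1,\dots,y_{i-1}$ equal to $\hbar$ times the centres. Fix such a chain, ending at $\lambda$.

By Lemma~\ref{lem:chain}(1) with $f=\theta$, the factors depending on $y_i$ are $E_{\lambda,k_i}(y_i)$, $\Pi_{k_i}[\widehat G](y_i)$ and the $\Delta^\theta_{ij}$ with $j>i$. Only the first has poles inside the $i$-th contour, and these are at most simple poles at $l=l_j$. Indeed, for $k_i>0$ the zeros of $\prod_s[l+s]$ are cancelled by the numerator, because $0,\dots,k_i-1$ occur among the $l_j$ when $N$ is large.

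By Lemma~\ref{lem:chain}(2), the residues run over the $k_i$-moves $\lambda\to\lambda'$. Each contributes its sign times the ratio of the coefficients of $s_{\lambda'}$ and $s_\lambda$ in $Z$. After $n$ steps we obtain the sum given by \eqref{eq:MN}, which proves \eqref{eq:disc}. An additional factor $y_1$ weights the first move by $\hbar$ times its centre, and so replaces $J_{k_1}$ by $\hbar L_{k_1}$.

Now write $\prod_{i<j}\Delta^\theta_{ij}$ as the sum over all simple graphs of $\prod(\Delta^\theta_{ij}-1)$. The integral factorises over connected components, so the cumulant is the sum over connected graphs. Using \eqref{eq:string} and expanding in $\hbar$ gives the result.
\end{proof}

It remains to treat the case where some $k_i$ vanishes.

\begin{lemma}\label{lem:exact}
For $(g,n)\ne(0,1)$, the differential $A_{g,n}|_{u_i=0}$ has a single-valued meromorphic primitive in $y_i$. Hence so does $\cL A_{g,n}$.
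\end{lemma}

\begin{proof}
We have $V=(u\hbar)^{-1}(1+O(u))$, and $\Delta^\theta_{ij}-1$ is divisible by $u_i$. For $n\ge2$, therefore, only graphs in which $i$ is a leaf contribute. Then $y_i$ enters only linearly through $b(y_i-y_j)$ and its derivatives, and $b=-(\theta'/\theta)'$. For $n=1$, the differential $A_{g,1}|_{u=0}$ is a constant multiple of $x_0^{(2g)}dy$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:closed}}
Integration by parts gives
\begin{equation}\label{eq:parts}
\oint\prod_iX_i^{-k_i}\,\cL A=\oint\prod_iX_i^{-k_i}\,A\big|_{u=k}\qquad(k\in\Z^n).
\end{equation}
Put $W_{g,n}=\omega_{g,n}/(dx_1\cdots dx_n)$. This function is holomorphic for small $0<|X_1|<\dots<|X_n|$, so it has a Laurent expansion there. By Proposition~\ref{prop:integral},
\begin{equation}\label{eq:laurent}
\big[X_1^{k_1}\cdots X_n^{k_n}\big]W_{g,n}=[\hbar^{2g-2+n}]\langle J_{k_1},\dots,J_{k_n}\rangle^\circ
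\end{equation}
if all $k_i$ are non-zero. For $(g,n)=(0,1)$ we use here that $\oint X^{-k}dy/k=\oint X^{-k}y\,dx$. If some $k_i=0$, both sides vanish, by Lemma~\ref{lem:exact} and because $W_{0,1}=y$ vanishes at $X=0$.

To evaluate the cumulants, we commute all $J_k$ with $k<0$ to the left, where they vanish at $p=0$. If all $k_i>0$, the cumulant is $\prod_i(k_i\,\partial/\partial p_{k_i})\log Z|_{p=0}$. The only other non-zero cumulants are $\langle J_k,J_{-k}\rangle^\circ=k$ for $k>0$, and these sum to $X_1X_2/(X_1-X_2)^2$. This proves \eqref{eq:compute}.

In particular, $\omega_{g,n}$ is holomorphic near the origin if $2g-2+n>0$. It therefore has no pole along a hyperplane through the origin. \qed

\section{Loop equations and the recursion}\label{sec:loop}

From now on $\omega_{g,n}$ denotes the differentials of Theorem~\ref{thm:closed}. They are symmetric by construction.

\subsection{Loop equations}

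\begin{proposition}\label{prop:loop}
Let the weight system be arbitrary, let $a$ be a simple zero of $x'$, and let $2g-2+n>0$. Then $\omega_{g,n}(y_1,y_I)-\cR^a_{g,n}(y_1;y_I)$ has no pole along $y_1=a$.
\end{proposition}

\begin{proof}
Let $y_I$ be generic and put $\sigma=\sigma_a$. Call a function $F$ of $y_1$ \emph{tame} if $F+\sigma^*F$ is holomorphic at $a$. A $\sigma$-invariant function with at most a simple pole is a holomorphic function of $x$. Hence $\partial_x^m(\phi/x')$ is tame for every holomorphic $\phi$ and every $m\ge0$. It follows that all $W_{g,n}$ are tame in each variable, and that
\[
T=\frac{\cL(y_1A_{g,n})}{dx_1\cdots dx_n}
\]
is tame in $y_1$.

Put
\[
Q(y,y')=W_{g-1,n+1}(y,y',y_I)+\sum W_{g_1,|I_1|+1}(y,y_{I_1})\,W_{g_2,|I_2|+1}(y',y_{I_2}),
\]
where the sum now includes the terms with $W_{0,1}$. Let $\widetilde Q=Q$, except that for $(g,n)=(1,1)$ we subtract $X(y)X(y')/(X(y)-X(y'))^2$. By Theorem~\ref{thm:closed}, $\widetilde Q(y,y)$ is well defined.

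Splitting set partitions according to whether $J_i$ and $J_j$ lie in the same block gives
\[
\langle J_iJ_j,J_{k_I}\rangle^\circ=\langle J_i,J_j,J_{k_I}\rangle^\circ+\sum_{I_1\sqcup I_2=I}\langle J_i,J_{k_{I_1}}\rangle^\circ\langle J_j,J_{k_{I_2}}\rangle^\circ .
\]
We sum this over $i+j=k_1\ne0$ and use \eqref{eq:laurent}, \eqref{eq:parts} and the last statement of Proposition~\ref{prop:integral}. We find that $\frac12\widetilde Q(y_1,y_1)$ and $T$ have the same Laurent coefficients whenever all $k_i\ne0$. If $k_j=0$ for some $j\in I$, both coefficients vanish by Lemma~\ref{lem:exact}. So their difference is independent of $y_1$ near the origin, and hence everywhere. Therefore $\widetilde Q(y,y)$ is tame.

Next we claim that
\[
\widetilde Q(y,y)+\widetilde Q(\sigma y,\sigma y)+2Q(y,\sigma y)
\]
is holomorphic at $a$. For the products in $Q$ this follows from the tameness of each factor. If $(g,n)\ne(1,1)$, then near $(a,a)$ the function $W_{g-1,n+1}(y,y',y_I)$ has poles only along $y=a$ and $y'=a$, so its symmetrisation in both variables is holomorphic. For $(g,n)=(1,1)$, choose a coordinate $\zeta$ with $x=x(a)+\zeta^2$. The sum of the four pullbacks of $d\zeta\,d\zeta'/(\zeta-\zeta')^2$ is $2\,dx(y)\,dx(y')/(x(y)-x(y'))^2$, and this pole is cancelled by the subtracted terms. This proves the claim.

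It follows that $Q(y,\sigma y)$ is holomorphic at $a$. Its two terms containing $W_{0,1}$ add up to
\[
y\,\big(W_{g,n}(y,y_I)+W_{g,n}(\sigma y,y_I)\big)-(y-\sigma y)\,W_{g,n}(y,y_I),
\]
and the first summand is holomorphic. We multiply by $dx/(y-\sigma y)$, which is holomorphic at $a$, and obtain the proposition.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sub:proof}
Let the weight system be admissible and let $2g-2+n>0$. Then $w_{g,n}$ is a rational function. We determine its poles and its behaviour at infinity.

\begin{lemma}\label{lem:poles}
The poles of $w_{g,n}$ lie on the hyperplanes $y_i=a$ with $x'(a)=0$, and on the hyperplanes $y_i-y_j=c$ with $c\ne0$ a zero or pole of $\theta$.
\end{lemma}

\begin{proof}
By the form of $\cL A_{g,n}$ and by Theorem~\ref{thm:closed}, we only have to exclude a pole along $y_1=c$, where $c$ is a zero or pole of $X$. Let the other variables be generic, and suppose first that $c$ is a zero. It is simple, so $X$ is a local coordinate at $c$. It suffices to show that $\Res_{y_1=c}X_1^{-k}\omega_{g,n}=0$ for all $k\le0$.

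For $k=0$ this follows from Lemma~\ref{lem:exact}. For $k<0$ we integrate by parts in $y_1$, which substitutes $u_1=k$. By \eqref{eq:string}, $X^{-k}V(y;k)$ is a constant times a product of translates of $\theta/\widehat G$. Its coefficients in $\hbar$ are therefore holomorphic at $c$. So are those of the $\Delta^\theta_{1j}$, and the residue vanishes. If $c$ is a pole, the same argument applies with the coordinate $1/X$ and $k\ge0$.
\end{proof}

\begin{lemma}\label{lem:decay}
For generic $y_1,\dots,y_n$ we have $w_{g,n}(y_1+s,\dots,y_n+s)\to0$ as $s\to\infty$.
\end{lemma}

\begin{proof}
Say that a rational function has \emph{order} at most $e$ if it is $O(s^e)$ under this translation, for generic $y$. Partial derivatives do not increase the order. Let $D=\deg P\ge2$, so that $1/x'(y_i)$ has order $1-D$. We give each $u_i$ the order $1-D$. By the definition of $\cL$, it suffices to show that $A_{g,n}/(dy_1\cdots dy_n)$ has negative order.

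Write
\[
V=\frac1{u\hbar}(1+\cdots),\qquad\Delta^\theta_{ij}-1=\hbar^2u_iu_j\big(b(y_i-y_j)+\cdots\big).
\]
The derivatives of $b(y_i-y_j)$ have order $0$. Apart from these, every omitted term is a constant times a non-empty product of factors of the forms
\[
u_iu_j\ \ (\text{possibly }i=j),\qquad u^mx_0^{(k)}\ \ (m\ge1,\ k\ge2),\qquad u^mP^{(k)}\ \ (m\ge3,\ k\ge2).
\]
Their orders are at most $2-2D$, $-1-D$ and $1-2D$ respectively, hence at most $-D$.

The leading term of a tree in \eqref{eq:A} has order at most $(D-1)(2-n)$, and these terms make up $A_{0,n}$. This is negative for $n\ge3$. For $g\ge1$, every term contains an additional edge or one of the omitted terms. Its order is then at most $(D-1)(2-n)-D\le-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix generic $y_1,\dots,y_n$ and put $F(s)=w_{g,n}(y_1+s,\dots,y_n+s)$. The differences of the arguments do not depend on $s$. By Lemma~\ref{lem:poles}, the poles of $F$ are therefore among the distinct non-zero points $s=a-y_i$. By Lemma~\ref{lem:decay} and the residue theorem,
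\[
F(0)=-\sum_{i,a}\Res_{s=a-y_i}F(s)\frac{ds}s=\sum_{i,a}\Res_{z=a}\frac{dz}{y_i-z}\,w_{g,n}\Big(z,(y_j+z-y_i)_{j\ne i}\Big).
\]
At $z=a$ the argument of $w_{g,n}$ is a generic point of the hyperplane on which the first variable equals $a$. By Proposition~\ref{prop:loop}, $w_{g,n}-r^a_{g,n}$ is holomorphic in all variables near this point. So we may replace $w_{g,n}$ by $r^a_{g,n}$ in the residue, which gives \eqref{eq:rec}.

By induction on $2g-2+n$, the recursion produces exactly the differentials of Theorem~\ref{thm:closed}.
\end{proof}

\begin{remark}
Recovering a function of several variables from its poles along a one-parameter deformation is also the principle of the recursion of \cite{BCFW05} for scattering amplitudes. In the language of \cite{BS17}, Proposition~\ref{prop:loop} says that the $\omega_{g,n}$ satisfy blobbed topological recursion, and \eqref{eq:rec} determines the blobs.
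\end{remark}

\section{Two arbitrary ramification profiles}\label{sec:double}

We now consider an arbitrary weight system with $P=ty$, and put $R(y)=y/\theta(y)$. This is an even function with $R(0)\ne0,\infty$. Let $y(z)=\sum_{k\ge1}q_kz^k$ be a non-zero polynomial. We define $H_g(\mu)$ as in \eqref{eq:Z}, but from the series
\begin{equation}\label{eq:Z2}
Z=\sum_\lambda s_\lambda(p)\,s_\lambda(q/\hbar)\prod_{\square\in\lambda}G\big(\hbar c(\square)\big)\,R\big(\hbar\,\hk(\square)\big).
\end{equation}
For $y(z)=z$ this is the previous series. Take $R=y^{2h}+\epsilon$ and the triply mixed weight $G$. By \cite[Proposition 4.1]{HIL19}, the coefficient of $\epsilon^0q_{\nu_1}q_{\nu_2}\cdots$ in $H_g(\mu)$ then counts the triply mixed coverings of genus $g$ of a base of genus $h$ with two profiles $\mu$ and $\nu$, the first one labelled.

The spectral curve is the $z$-plane with the function $y(z)$ and
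\[
X=\frac z{G(y)R(y)},\qquad x=\log X,\qquad B=d_1d_2\log\frac{z_1-z_2}{R(y_1-y_2)}.
\]
We have $dx=(\tau(z)-t)\,dy$ for a non-constant meromorphic function $\tau$ which does not depend on $t$. Thus a generic point $z$ is a simple zero of $dx$ for exactly one value of the parameter, namely $t=\tau(z)$. For $s$ near $\tau(z)$, let $\cR_{g,n}(z;z_I;s)$ denote \eqref{eq:R} for the parameter value $s$, taken at the zero of $dx$ near $z$.

We need one explicit family of differentials which depends only on $y(z)$. Let $A^\vee_{g,n}(z;v)$ and $\cL^\vee$ be given by the formulas of Section~\ref{sec:closed} for $A_{g,n}$ and $\cL$ after the substitutions
\[
y\to\log z,\qquad u\to v,\qquad\theta\to\varsigma,\qquad x_0\to0,\qquad P\to y(z),\qquad x\to-y(z).
\]
We put $\omega^\vee_{g,n}=\cL^\vee A^\vee_{g,n}$. Up to signs, these are the differentials of logarithmic topological recursion for the pair of functions $(y(z),\log z)$ \cite[Section 3]{ABDKS24}, although we do not use this.

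\begin{theorem}\label{thm:double}
The numbers $H_g(\mu)$ of \eqref{eq:Z2} are computed at $z=0$ by meromorphic differentials $\omega_{g,n}$ which are rational in $t$. They are determined by $\omega_{0,1}=y\,dx$, $\omega_{0,2}=B$ and, for $2g-2+n>0$,
\begin{align*}
\omega_{g,n}={}&\omega^\vee_{g,n}+\delta_{n,1}\,[\hbar^{2g}]\Big(\frac1{\cS(\hbar\partial_y)}\log(G_0R)\Big)dy\\
&+\sum_{i=1}^n\Res_{s=\tau(z_i)}\frac{ds}{t-s}\,\cR_{g,n}\big(z_i;(z_j)_{j\ne i};s\big).
\end{align*}
\end{theorem}

\begin{proof}
We first establish the analogue of Proposition~\ref{prop:integral}. For $k\ne0$, let $\mathcal E_k(v)$ act as in \eqref{eq:MN}, with each move weighted by $e^{v\cdot\mathrm{centre}}$. By the boson--fermion correspondence (see \cite[Chapter 14]{Kac90} or \cite{BDKS22}),
\[
\mathcal E_k(v)=\frac1{\varsigma(v)}[z^k]\exp\Big(\sum_{m>0}\frac{\varsigma(mv)}mJ_{-m}z^{-m}\Big)\exp\Big(\sum_{m>0}\frac{\varsigma(mv)}mJ_mz^m\Big).
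\]
We apply $\mathcal E_{k_1}(\hbar v_1)\cdots\mathcal E_{k_n}(\hbar v_n)$ to $\sum_\lambda s_\lambda(p)s_\lambda(q/\hbar)=\exp\sum_mp_mq_m/(m\hbar)$ and set $p=0$. Commuting the exponentials gives
\[
\oint\prod_iz_i^{-k_i}\frac{\exp\big(v_i\,\cS(v_i\hbar z_i\partial_{z_i})y_i\big)}{\varsigma(v_i\hbar)}\frac{dz_i}{z_i}\prod_{i<j}\Delta^\varsigma\big(\log(z_i/z_j);v_i,v_j\big),
\]
with contours nested as before. So the cumulants are $\sum_g\hbar^{2g-2+n}\oint\prod_iz_i^{-k_i}e^{v_iy_i}A^\vee_{g,n}$. After integration by parts, we may replace $A^\vee_{g,n}$ here by $C_{g,n}(z;k)$, where
\[
C_{0,1}(z;u)=\frac{dy}u,\qquad C_{g,n}(z;u)=\prod_iz_i^{u_i}\cdot\cL^\vee\Big(\prod_iz_i^{-u_i}A^\vee_{g,n}\Big)\quad\text{for }(g,n)\ne(0,1).
\]
The latter differentials are polynomial in $u$ and independent of $v$. Put $C_I=\sum_g\hbar^{2g-2+|I|}C_{g,|I|}(z_I;u_I)$. Comparing Taylor coefficients in $v$, we obtain
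\begin{equation}\label{eq:Phi}
\sum_{\text{chains}}\mathrm{sign}\cdot s_\lambda(q/\hbar)\,\Phi(\hbar\cdot\text{centres})=\oint\prod_iz_i^{-k_i}\,\Phi(y_1,\dots,y_n)\sum_\pi\prod_{I\in\pi}C_I\Big|_{u=k}
\end{equation}
for every polynomial $\Phi$. Here the chains start at $\emptyset$, have lengths $k_1,\dots,k_n$ and end at $\lambda$, and $\pi$ runs over the set partitions of $\{1,\dots,n\}$. Order by order in $\hbar$, the identity extends to all $\Phi$ holomorphic near $y=0$, $\hbar=0$.

By Lemma~\ref{lem:chain} with $f=1/R$, the product over the boxes of $\lambda$ in \eqref{eq:Z2} is the value at $\hbar\cdot\text{centres}$ of
\[
\Phi=\prod_i\frac{R(k_i\hbar)}{R(0)}\Pi_{k_i}[GR](y_i)\prod_{i<j}\Delta^{1/R}(y_i-y_j;k_i,k_j).
\]
We insert $\Phi$ and $y_1\Phi$ into \eqref{eq:Phi} and pass to cumulants. This shows that Proposition~\ref{prop:integral} holds with
\begin{equation}\label{eq:A2}
\sum_g\hbar^{2g-2+n}A_{g,n}=\prod_iU(y_i;u_i)\sum_{(\pi,\Gamma)}\ \prod_{I\in\pi}C_I\prod_{\{i,j\}\in\Gamma}\big(\Delta^{1/R}_{ij}-1\big).
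\end{equation}
Here $\Gamma$ runs over the simple graphs on $\{1,\dots,n\}$ which become connected when each block of $\pi$ is contracted, and
\[
U(y;u)=\frac{R(u\hbar)}{R(0)}\exp\bigg(u\Big(\frac{\cS(u\hbar\partial_y)}{\cS(\hbar\partial_y)}-1\Big)\log(G_0R)\bigg).
\]
Again $A_{0,1}=dy/u$ and $A_{0,2}=B$, and the other $A_{g,n}$ are polynomial in $u$.

Next we check Lemma~\ref{lem:exact}. Consider a term of \eqref{eq:A2} at $u_i=0$. Suppose first that $i$ carries the factor $C_{0,1}$. Then the dependence on $z_i$ is through $dy_i$ times a derivative of order at least $2$ of $\log(G_0R)(y_i)$ or of $\log R(y_i-y_j)$, which is exact. Otherwise $U(y_i;0)=1$, no edge meets $i$, and $z_i$ enters only through one factor $C_{g',n'}|_{u_i=0}$. This is exact by the argument of Lemma~\ref{lem:exact}, applied to $A^\vee_{g',n'}$.

Near the origin, the poles of $A_{g,n}$ lie on $z_i=0$ and $z_i=z_j$. Let $a\ne0$ be a point at which $dy\ne0$ and $(G_0R)(y(a))\ne0,\infty$, and let the remaining variables be generic. Then $A_{g,n}$ is holomorphic near $z_1=a$, and near $z_1=z_2=a$ it has poles only on the diagonal. The proofs of Theorem~\ref{thm:closed} and Proposition~\ref{prop:loop} used no further properties of $A_{g,n}$. Hence the differentials $\omega_{g,n}=\cL A_{g,n}$ compute the $H_g(\mu)$, and Proposition~\ref{prop:loop} holds at every simple zero $a$ of $dx$ of this kind.

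Finally, $A_{g,n}$ does not depend on $t$. For generic $z_1,\dots,z_n$, the differential $\cL A_{g,n}$ is therefore a rational function of $t$, with poles only at the distinct points $t=\tau(z_i)$. By Proposition~\ref{prop:loop}, applied for all $t$ near $\tau(z_i)$, the difference $\omega_{g,n}-\cR_{g,n}(z_i;(z_j)_{j\ne i};t)$ has no pole along the hypersurface $t=\tau(z_i)$. This gives the principal parts in the theorem.

The value at $t=\infty$ is $A_{g,n}|_{u=0}$. A term of \eqref{eq:A2} with an edge survives at $u=0$ only if both ends of the edge are leaves carrying $C_{0,1}$, and it then belongs to $A_{0,2}$. The terms without edges give $C_{g,n}|_{u=0}=\omega^\vee_{g,n}$ and, for $n=1$, the stated contribution of $U\,C_{0,1}$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:double} does not require rational weights. For $y(z)=z$, $G_0=1$ and $\theta=\varsigma/(\varsigma^{2h}+\epsilon)$, the series at $\epsilon=0$ is
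\[
\sum_\lambda s_\lambda(p)\prod_{\square\in\lambda}e^{t\hbar c(\square)}\,\varsigma\big(\hbar\,\hk(\square)\big)^{2h-1}.
\]
Up to normalisation of the variables, this is the partition function of a local Calabi--Yau curve of genus $h$ with one boundary \cite{BP08,AOSV05}. For $h=0$ it is the framed vertex of \cite{BM08}.
\end{remark}

\section{Quantum curves and the mysterious recursion}\label{sec:quantum}

We return to one profile and to $\theta=y/(y^{2h}+\epsilon)$ with $h\ge1$. The wave function is $\Psi=Z|_{p_k=X^k}$. By Theorem~\ref{thm:closed}, it is the exponential of $\sum_{g,n}\frac{\hbar^{2g-2+n}}{n!}\int_0^y\cdots\int_0^y\omega_{g,n}$, with the last term of \eqref{eq:compute} removed.

\begin{proposition}
Let $\widehat y=\hbar X\partial_X$. Then
\[
\big[\,\widehat y-(\widehat y^{\,2h}+\epsilon)\,X\,\widehat G(\widehat y)\big]\Psi=0 .
\]
\end{proposition}

\begin{proof}
Only partitions with one row contribute to $\Psi$, so $\Psi=\sum_{d\ge0}X^d\prod_{j=1}^d\widehat G((j-1)\hbar)/\theta(j\hbar)$. The equation follows by comparing consecutive coefficients.
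\end{proof}

The symbol of this operator defines our spectral curve. At $\epsilon=\delta=0$ the equation is equivalent to the quantum curves of \cite{LMS13} and \cite[Section 6]{HIL19}, and the symbol factorises as
\[
y\,\big(1-Xy^{2h-1}G(y)\big).
\]
Our expansions are taken on the branch $y=\epsilon X+\cdots$, which tends to the component $y=0$. The semiclassical limit used in \cite{LMS13,HIL19} is the other component.

For $h=1$ this other component is $1/X=yG(y)$. In the coordinate $1/X$, it is the spectral curve of the \emph{sphere} for the weight $1/G$. By \cite{BDKS24}, the CEO recursion on it computes the Hurwitz numbers of the sphere with weight $1/G$, up to the sign $(-1)^n$ caused by $x\mapsto-x$. If $G=1+y$ is the strictly monotone weight, then $1/G$ is the monotone weight with $\beta=-1$. The substitution $y=1/(z-1)$ gives $X=(z-1)^2/z$, and we recover the curve and the signed monotone numbers of \cite[Section 7]{HIL19}.

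\appendix
\section{Examples}\label{sec:examples}

Write $b_{ij}=b(y_i-y_j)$ and $\theta(y)=\theta'(0)(y+\kappa y^3+\cdots)$. The first two differentials are given by
\begin{align*}
w_{0,3}&=\partial_{y_1}\frac{b_{12}b_{13}}{x'(y_1)}+\partial_{y_2}\frac{b_{12}b_{23}}{x'(y_2)}+\partial_{y_3}\frac{b_{13}b_{23}}{x'(y_3)},\\
w_{1,1}&=\partial_y\bigg(\frac{x_0'}{24}-\frac\kappa{x'}-\frac1{24\,x'}\Big(\frac{x''}{x'}\Big)'\bigg).
\end{align*}

Consider \eqref{eq:introcurve} with $h\ge1$, and let $c^{2h}=-\epsilon$. The coefficient of $(y_1-y_2-c)^{-3}$ in $w_{0,3}$ is a non-zero multiple of
\[
\frac{b(y_2+c-y_3)}{x'(y_2+c)}-\frac{b(y_2-y_3)}{x'(y_2)}.
\]
This does not vanish, since the two terms have different sets of poles in $y_3$. As $y_2$ varies, the functions $w_{0,3}(\cdot,y_2,y_3)$ therefore span an infinite-dimensional space. On the other hand, the CEO differential $\omega_{0,3}$ of any spectral curve is a finite sum of products of differentials in one variable. So the CEO recursion does not compute the deformed numbers.

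Now let $h=1$ and $t=\beta=\gamma=0$. By Theorem~\ref{thm:closed} we may set $\delta=0$ in the output of the recursion. Then $X=y/(y^2+\epsilon)$ and
\[
\omega_{1,1}=d\bigg(\frac{y(\epsilon+y^2)}{\epsilon(\epsilon-y^2)}+\frac{\epsilon y^3}{3(\epsilon-y^2)^3}\bigg)=d\Big(X+\frac{10}3\,\epsilon X^3+\cdots\Big).
\]
This agrees with the following values, obtained directly from \eqref{eq:Z}:
\[
\begin{array}{c|ccc}
\mu&H_0(\mu)&H_1(\mu)&H_2(\mu)\\\hline
(1)&\epsilon&1&0\\
(1,1)&3\epsilon&3&0\\
(3)&\epsilon^2/3&10\epsilon/3&3
\end{array}
\]
The constant terms count the identity covering of the torus, its three connected unramified double coverings, and the three square-tiled surfaces of genus $2$ with three squares.

\end{document}
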